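\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dh}{\Delta_{sr}}
\newcommand{\DHL}{\hat\Delta_{sr}^{\lambda}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}

\title{The hypoelliptic heat kernel on unimodular Lie groups\\
via eigenvalue counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Agrachev, Boscain, Gauthier and
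Rossi that expresses the hypoelliptic heat kernel of a unimodular Lie group of
type I as an integral of traces over the dual of the group. The proof rests on
one inequality: in any unitary representation, the number of low eigenvalues of
the Laplacian is at most four times the squared Hilbert--Schmidt norm of the
average of the representation over a small set.

The Plancherel identity then shows that the integral converges absolutely, and
Fubini's theorem shows that it is the kernel. We use neither H\"ormander's
theorem, nor the existence of the heat kernel, nor a Fourier inversion formula.
\end{abstract}

\section{Introduction}

Noncommutative harmonic analysis has served to compute sub-Riemannian heat
kernels since Hulanicki's work on the Heisenberg group \cite{hul}. The general
statement is the main theorem of Agrachev, Boscain, Gauthier and Rossi
\cite[Section 3.1]{ABGR}. On a unimodular Lie group $G$ of type I, the
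generalized Fourier transform (GFT) decomposes the hypoelliptic Laplacian $\Dh$
into self-adjoint operators $\DHL$, one for each irreducible representation
$\pi_\lam$, and the heat kernel is
\begin{equation}\label{e-intro}
p_t(g)=\int_{\hat G}\Tr\big(e^{t\DHL}\pi_\lam(g)\big)\,dP(\lam),
\end{equation}
where $P$ is the Plancherel measure.

The proof in \cite{ABGR} takes few lines because its analytic content is
imported. The semigroup, its kernel and the convergence of \eqref{e-intro} are
referred to \cite{VSC}, the regularity of the kernel comes from H\"ormander's
theorem \cite{hormander}, and the formula is obtained by Fourier inversion.
Asaad and Gordina \cite{AG} pointed out that the decomposition of an unbounded
operator and the transform of the Dirac mass require further justification, and
gave a detailed treatment for nilpotent groups. Martini's spectral theory
\cite{martini,thesis} covers much more general operators, starting from the heat
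kernel estimates for weighted subcoercive operators; see also
\cite[Section 5]{MRT}. One can also obtain a kernel without hypoellipticity by
Nash's method \cite{robinson}. This requires the $L^1$-contractivity of the
semigroup, a Nash inequality and a differential inequality, after which the
Fourier inversion remains to be done.

All these arguments first produce a kernel on $G$ and then transform it. Our
purpose is to show that the first stage can be omitted, since the right-hand side
of \eqref{e-intro} can be estimated directly. A unit vector of energy at most $E$
is moved by at most $1/2$ by the group elements within distance $1/(2\sqrt E)$ of
the identity. Hence, if $\phi_E$ is a probability density carried by such
elements, the number $N_\lam(E)$ of eigenvalues up to $E$ in $\pi_\lam$ satisfies
\begin{equation}\label{e-key}
N_\lam(E)\le4\|\hat\phi_E(\lam)\|_{\HS}^2 .
\end{equation}
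By the Plancherel identity the right-hand side has integral $4\|\phi_E\|_2^2$,
which for a suitable $\phi_E$ grows polynomially in $E$. So \eqref{e-intro}
converges absolutely, and can be taken as the definition of $p_t$. The two proofs
compare as follows.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Step & In \cite{ABGR} & Here\\ \hline
Self-adjointness & Friedrichs extension, disintegrated & sign of $\Dh$ at a maximum\\ \hline
Splitting & of unbounded generators & of one bounded operator\\ \hline
Convergence & existence theory \cite{hormander,VSC} & inequality \eqref{e-key}\\ \hline
Formula & Fourier inversion & Fubini's theorem\\ \hline
\end{tabular}
\end{center}

Apart from calculus and basic functional analysis, including the spectral
theorem, the only result we quote in the proof is the Plancherel theorem, which
is needed to state \eqref{e-intro}.

Several of the ideas have earlier sources. The closest work to \eqref{e-key} is
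that of Judge and Lyons \cite{JL}, who bound the spectral function of a
Riemannian homogeneous space by the inverse volume of a ball of radius comparable
to $E^{-1/2}$. Their argument starts from the smooth kernel of the spectral
projection, whereas \eqref{e-key} presupposes no kernel; this is why it can
replace the existence theory. The comparison of a function with its average over
a ball is familiar from Robinson's proof of Nash inequalities \cite{robinson}.
Essential self-adjointness in unitary representations goes back to Nelson and
Stinespring \cite{NS} and, for sums of squares, to J{\o}rgensen \cite{jorgensen}.
We borrow from \cite{NS} the idea of applying a maximum principle to a matrix
coefficient, and combine it with the standard device of perturbing a function so
that it attains its supremum. Lemma \ref{l-volume} is the easy half of the
ball-box theorem \cite{NSW,montgomery}, with its usual proof. Our contribution is
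inequality \eqref{e-key} in a single representation, and the proof of the theorem
built on it.

The paper is organized as follows. In Section \ref{s-lap} we study the Laplacian
in an arbitrary unitary representation and prove \eqref{e-key}. In Section
\ref{s-gft} we recall the GFT and prove the theorem. Section \ref{s-3d}
specializes the resulting bound to dimension three.

\section{The hypoelliptic Laplacian in a unitary representation}\label{s-lap}

\subsection{Left-invariant structures}

Let $G$ be a connected unimodular Lie group of dimension $n$, with Haar measure
$\mu$. We identify its Lie algebra with the left-invariant vector fields. A
left-invariant sub-Riemannian structure is given by an orthonormal frame
$X_1,\dots,X_m$ that generates the Lie algebra, and its hypoelliptic Laplacian
is\footnote{This is the intrinsic Laplacian of \cite{ABGR}. As noted there,
Popp's volume is left-invariant, hence a multiple of $\mu$. The flows of the
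$X_i$ are right translations and preserve it, so
$\operatorname{div}\sum_i(X_if)X_i=\sum_iX_i^2f$.}
\[
\Dh=X_1^2+\dots+X_m^2 .
\]
For $g\in G$ set
\[
\ell(g)=\inf\big\{|s_1|+\dots+|s_k|\ :\ g=e^{s_1X_{i_1}}\cdots e^{s_kX_{i_k}}\big\},
\]
with $\inf\emptyset=\infty$. Clearly $\ell(gh)\le\ell(g)+\ell(h)$ and
$\ell(g^{-1})=\ell(g)$. Fix a basis $Y_1,\dots,Y_n$ of the Lie algebra consisting
of brackets $[X_{i_1},[\dots,X_{i_k}]]$. Let $k_j\ge1$ be the length of the
bracket $Y_j$, and put $Q=k_1+\dots+k_n$. The bracket generating condition is
used only through the next lemma.

\begin{lemma}\label{l-volume}
There is $c>0$ such that for every $r\in(0,1]$ one can find a compact set
$B_r\subset\{\ell\le r\}$ with $\mu(B_r)\ge c\,r^Q$.
\end{lemma}

\begin{proof}
For each bracket $Y$ of length $k$ there is a smooth curve $\sigma$ with
\[
\ell(\sigma(s))\le C|s|,\qquad \log\sigma(s)=s^kY+O(s^{k+1}).
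\]
For $Y=X_i$ take $e^{sX_i}$. To pass from $Y$ to $[X_i,Y]$ take
$e^{sX_i}\sigma(s)e^{-sX_i}\sigma(s)^{-1}$ and use
\[
\log(e^Ae^Be^{-A}e^{-B})=[A,B]+O\big(|A||B|(|A|+|B|)\big),
\]
which is Taylor's formula for a smooth map that vanishes when $A=0$ or $B=0$.

Put $\gamma(u)=\sigma(u^{1/k})$ and $\gamma(-u)=\gamma(u)^{-1}$ for small
$u\ge0$. Then $\log\gamma(u)=uY+u|u|^{1/k}Z(|u|^{1/k})$ with $Z$ smooth. So
$\gamma$ is $C^1$, $\gamma'(0)=Y$ and $\ell(\gamma(u))\le C|u|^{1/k}$. If
$\gamma_j$ is the curve attached to $Y_j$, the map
$u\mapsto\gamma_1(u_1)\cdots\gamma_n(u_n)$ is a $C^1$ diffeomorphism near
$0\in\R^n$, by the inverse function theorem. For a fixed small $\eps>0$, let
$B_r$ be the image of the box $\{|u_j|\le(\eps r)^{k_j}\}$. On it
$\ell\le nC\eps r\le r$, and its measure is comparable to the volume
$2^n(\eps r)^Q$ of the box.
\end{proof}

\subsection{Self-adjointness}

\begin{lemma}\label{l-max}
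If $u:G\to\R$ is smooth and bounded and $s>0$, then
$\sup u\le\sup(u-s\Dh u)$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(G)$ with $0\le\chi\le1=\chi(\Id)$. Let $M=\sup u$ and
$\eps>0$, and choose $g_0$ with $u(g_0)>M-\eps$. The function
$w(g)=u(g)+\eps\chi(g_0^{-1}g)$ exceeds $M$ at $g_0$ and is at most $M$ outside a
compact set, so it has a maximum point $g_1$. There $u(g_1)>M-\eps$ and
$\Dh w(g_1)\le0$. By left-invariance $\Dh u(g_1)\le\eps\|\Dh\chi\|_\infty$. Thus
$(u-s\Dh u)(g_1)\ge M-\eps-s\eps\|\Dh\chi\|_\infty$, and $\eps$ is arbitrary.
\end{proof}

Let $\pi$ be a strongly continuous unitary representation of $G$ on a separable
Hilbert space $\HH$. A vector $v$ is \emph{smooth} if $g\mapsto\pi(g)v$ is
smooth. The smooth vectors form a $\pi(G)$-invariant subspace, which is dense
because it contains $\int\chi(g)\pi(g)v\,d\mu$ for all $\chi\in C_c^\infty(G)$
and $v\in\HH$. On it the operators
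$d\pi(X)=\frac{d}{ds}\big|_{s=0}\pi(e^{sX})$ are skew-symmetric, so
$\sum_id\pi(X_i)^2$ is symmetric and nonpositive. We denote its closure by
$\Delta^\pi$.

\begin{proposition}\label{p-sa}
The operator $\Delta^\pi$ is self-adjoint. If $\DD$ is any dense
$\pi(G)$-invariant subspace of smooth vectors, then $(1-\Delta^\pi)\DD$ is dense
and $\DD$ is a core for $\Delta^\pi$.
\end{proposition}

\begin{proof}
Let $v\perp(1-\Delta^\pi)\DD$ and $w\in\DD$. The function
$u(g)=\langle\pi(g^{-1})w,v\rangle$ is smooth and bounded. Since
$\pi(g^{-1})w\in\DD$,
\[
\Dh u(g)=\langle\Delta^\pi\pi(g^{-1})w,v\rangle=u(g).
\]
Lemma \ref{l-max}, applied to $\pm\operatorname{Re}u$ and
$\pm\operatorname{Im}u$, gives $u=0$. Hence $v\perp\DD$ and $v=0$.

Let $S$ be the closure of $\Delta^\pi|_\DD$. The range of $1-S$ is dense, and it
is closed because $S\le0$. So $S$ is self-adjoint, and it equals its symmetric
extension $\Delta^\pi$.
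\end{proof}

For the right regular representation $R_gf(x)=f(xg)$ on $L^2(G)$ we may take
$\DD=C_c^\infty(G)$. Thus $\Dh|_{C_c^\infty}$ has a unique self-adjoint
extension, which must be the Friedrichs extension used in \cite{ABGR}. We denote
it again by $\Dh$.

\subsection{Counting the eigenvalues}

For $E\ge1$ let $\phi_E$ be the indicator function of $B_r$ divided by
$\mu(B_r)$, where $r=1/(2\sqrt E)$. Then
\begin{equation}\label{e-phi}
\|\phi_E\|_2^2=\mu(B_r)^{-1}\le c^{-1}(4E)^{Q/2}.
\end{equation}
Let $N_\pi(E)\in[0,\infty]$ be the dimension of the spectral subspace of
$-\Delta^\pi$ for the interval $[0,E]$.

\begin{proposition}\label{p-count}
Let $A=\int_G\phi_E(g)\pi(g^{-1})\,d\mu(g)$. Then
$N_\pi(E)\le4\|A\|_{\HS}^2$.
\end{proposition}

\begin{proof}
For a smooth vector $v$,
\[
\|\pi(e^{sX_i})v-v\|\le|s|\,\|d\pi(X_i)v\|\le|s|\,\langle-\Delta^\pi v,v\rangle^{1/2}.
\]
Since $\|\pi(gh)v-v\|\le\|\pi(g)v-v\|+\|\pi(h)v-v\|$, it follows that
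\[
\|\pi(g)v-v\|\le\ell(g)\,\langle-\Delta^\pi v,v\rangle^{1/2}
\]
whenever $\ell(g)<\infty$. By closure this holds for all $v\in\Dom\Delta^\pi$. If
$v$ is a unit vector of the spectral subspace and $g^{-1}\in B_r$, the right-hand
side is at most $r\sqrt E=1/2$. Averaging gives $\|Av-v\|\le1/2$, hence
$1\le4\|Av\|^2$. Sum over an orthonormal basis of the subspace.
\end{proof}

\section{The Generalized Fourier Transform and the heat kernel}\label{s-gft}

Assume now that $G$ is also of type I, and let $\hat G$ be the set of classes of
its irreducible unitary representations. We use the Plancherel theorem in the
following form (\cite[\S18.8]{dixmier}, \cite[Theorem 7.44]{folland}).

\begin{quote}
There are a $\sigma$-finite measure $P$ on $\hat G$, which we take complete, and
a measurable field of representatives $(\pi_\lam,\HH^\lam)$, such that the map
\[
f\mapsto\hat f,\qquad\hat f(\lam)=\int_Gf(g)\pi_\lam(g^{-1})\,d\mu(g),
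\]
extends from $L^1\cap L^2$ to a unitary operator $\FF$ from $L^2(G)$ onto
$\int^\oplus_{\hat G}\HS^\lam\,dP(\lam)$.
\end{quote}
Here $\HS^\lam$ is the space of Hilbert--Schmidt operators on $\HH^\lam$, with
scalar product $\Tr(\Xi_1\Xi_2^*)$.

Write $\Delta^\lam=\Delta^{\pi_\lam}$ and $N_\lam=N_{\pi_\lam}$. The group also
acts unitarily on $\HS^\lam$ by $\rho_\lam(g)\Xi=\pi_\lam(g)\Xi$, with generators
$\hat X_i^\lam\Xi=d\pi_\lam(X_i)\Xi$. We put $\DHL=\Delta^{\rho_\lam}$, the
closure of $\sum_i(\hat X_i^\lam)^2$. Given an orthonormal basis $(e_j)$ of
$\HH^\lam$, the columns $\Xi e_j$ identify $\HS^\lam$ with a direct sum of copies
of $\HH^\lam$.

\subsection{Construction of the kernel}

Convolution is defined by $(f*p)(g)=\int_Gf(x)p(x^{-1}g)\,d\mu(x)$. The heat
kernel is the continuous function $p_t$ such that $e^{t\Dh}f=f*p_t$ for all
$f\in L^1\cap L^2$. There is at most one such function, and we do not assume that
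there is one.

\begin{theorem}\label{t-main}
Let $G$ be a connected unimodular Lie group of type I, with a left-invariant
sub-Riemannian structure and hypoelliptic Laplacian $\Dh=\sum_{i=1}^mX_i^2$.
\begin{enumerate}[\bf i)]
\item Each $\DHL$ leaves every copy of $\HH^\lam$ invariant and acts on it as
$\Delta^\lam$, and
\[
\FF\Dh\FF^{-1}=\int^\oplus_{\hat G}\DHL\,dP(\lam).
\]
That is, $f\in L^2(G)$ belongs to $\Dom\Dh$ if and only if
$\hat f(\lam)\in\Dom\DHL$ almost everywhere and the field $\DHL\hat f(\lam)$ is
square integrable. This field is then the GFT of $\Dh f$.
\item For every $\lam$, the operator $\DHL$ is self-adjoint and generates a
contraction semigroup on $\HS^\lam$. The solution of $\partial_t\Xi=\DHL\Xi$ for
$t>0$ with initial value $\Xi_0$ is $e^{t\DHL}\Xi_0=e^{t\Delta^\lam}\circ\Xi_0$.
\item For every $t>0$ the heat kernel exists, and for every $g\in G$
\begin{equation}\label{e-main}
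p_t(g)=\int_{\hat G}\Tr\big(e^{t\Delta^\lam}\pi_\lam(g)\big)\,dP(\lam).
\end{equation}
The operator $e^{t\Delta^\lam}$ is of trace class for almost every $\lam$, and
the integral converges absolutely. More precisely,
\begin{equation}\label{e-trace}
\int_{\hat G}\Tr e^{t\Delta^\lam}\,dP(\lam)\le C\min(t,1)^{-Q/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Formula \eqref{e-main} is \eqref{e-intro}, where $e^{t\DHL}$ is regarded as an
operator on $\HH^\lam$, as in \cite{ABGR}.

\begin{proof}
{\bf ii)} By Proposition \ref{p-sa}, $\DHL$ is self-adjoint and nonpositive, and
the operators with finitely many nonzero columns, all smooth, form a core. On
this core $\DHL$ agrees with the self-adjoint operator $\bigoplus_j\Delta^\lam$,
so the two coincide. This is the first assertion of {\bf i)}, and the spectral
theorem gives {\bf ii)}. The solution is unique because the norm of any solution
is nonincreasing.

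\smallskip
{\bf i)} Let $f\in C_c^\infty(G)$. A change of variable gives
$\widehat{R_gf}(\lam)=\pi_\lam(g)\hat f(\lam)$. The map $g\mapsto R_gf$ is smooth
with values in $L^1$, and $\|\hat f(\lam)\|\le\|f\|_1$. Hence the columns of
$\hat f(\lam)$ are smooth vectors, and differentiating twice gives
$\widehat{\Dh f}(\lam)=\Delta^\lam\hat f(\lam)$. In terms of the contractions
$J=(1-\Dh)^{-1}$ and $J_\lam=(1-\Delta^\lam)^{-1}$, this says that
\begin{equation}\label{e-res}
\widehat{Jh}(\lam)=J_\lam\hat h(\lam)\quad\text{for almost every }\lam
\end{equation}
when $h=(1-\Dh)f$. Such $h$ are dense in $L^2(G)$ by Proposition \ref{p-sa}. If a
sequence converges in $L^2(G)$, the transforms of a subsequence converge almost
everywhere, so \eqref{e-res} holds for all $h\in L^2(G)$. Iterating \eqref{e-res}
and approximating $x\mapsto e^{t(1-1/x)}$ uniformly on $(0,1]$ by polynomials, we
get
\begin{equation}\label{e-semi}
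\widehat{e^{t\Dh}h}(\lam)=e^{t\Delta^\lam}\hat h(\lam)\quad\text{for almost every }\lam.
\end{equation}

If $f\in\Dom\Dh$, apply \eqref{e-res} to $h=f-\Dh f$. It gives
$\hat f(\lam)\in\Dom\DHL$ and $\DHL\hat f(\lam)=\widehat{\Dh f}(\lam)$.
Conversely, suppose that $\DHL\hat f(\lam)$ is defined almost everywhere. It is
measurable by \eqref{e-semi}, being the limit of
$k(e^{\Delta^\lam/k}-1)\hat f(\lam)$. If it is square integrable, then
$(1-\DHL)\hat f(\lam)=\hat h(\lam)$ for some $h\in L^2(G)$, and $f=Jh\in\Dom\Dh$
by \eqref{e-res}.

\smallskip
{\bf iii)} The field $e^{t\Delta^\lam}$ is measurable.\footnote{Choose a
measurable field of orthonormal bases $e_j(\lam)$. In \eqref{e-semi}, let
$\hat h(\lam)$ be the projection onto $e_j(\lam)$ on a set of finite measure, and
zero elsewhere.} For $0<t\le1$ and $x\ge0$ we have
$e^{-tx}\le\sum_{k\ge1}e^{1-k}\mathbf 1_{[0,k/t]}(x)$. So, by Proposition
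\ref{p-count},
\[
\Tr e^{t\Delta^\lam}\le\sum_{k\ge1}e^{1-k}N_\lam(k/t)
\le4\sum_{k\ge1}e^{1-k}\|\hat\phi_{k/t}(\lam)\|_{\HS}^2 .
\]
Integrate, using the Plancherel identity and \eqref{e-phi}:
\[
\int_{\hat G}\Tr e^{t\Delta^\lam}\,dP(\lam)
\le4\sum_{k\ge1}e^{1-k}\|\phi_{k/t}\|_2^2
\le\frac4c\sum_{k\ge1}e^{1-k}\Big(\frac{4k}t\Big)^{Q/2}=C\,t^{-Q/2}.
\]
The trace is nonincreasing in $t$, so \eqref{e-trace} holds for all $t>0$.

Now \emph{define} $p_t$ by \eqref{e-main}. For almost every $\lam$ the integrand
is continuous in $g$ and bounded by $\Tr e^{t\Delta^\lam}$. It is measurable in
$\lam$, hence jointly measurable. By dominated convergence $p_t$ is bounded and
continuous. For $f,h\in L^1\cap L^2$, Fubini's theorem and \eqref{e-semi} give
\begin{align*}
\int_G(f*p_t)\,\bar h\,d\mu
&=\int_{\hat G}\int_G\int_Gf(x)\overline{h(g)}\,
\Tr\big(e^{t\Delta^\lam}\pi_\lam(x^{-1})\pi_\lam(g)\big)\,d\mu(x)\,d\mu(g)\,dP(\lam)\\
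&=\int_{\hat G}\Tr\big(e^{t\Delta^\lam}\hat f(\lam)\hat h(\lam)^*\big)\,dP(\lam)
=\langle e^{t\Dh}f,h\rangle .
\end{align*}
Since $h$ is arbitrary, $f*p_t=e^{t\Dh}f$.
\end{proof}

The eigenfunction expansion of \cite{ABGR} is stated there under the extra
hypothesis that the spectra are discrete. Almost everywhere, this hypothesis is
automatic.

\begin{corollary}\label{c-eig}
For almost every $\lam$, the space $\HH^\lam$ has an orthonormal basis
$(\psi_j^\lam)$ of eigenvectors of $\Delta^\lam$. If $\alpha_j^\lam$ are the
eigenvalues, then
\[
p_t(g)=\int_{\hat G}\sum_je^{t\alpha_j^\lam}
\langle\pi_\lam(g)\psi_j^\lam,\psi_j^\lam\rangle\,dP(\lam)
\]
with absolute convergence, and $|p_t(g)|\le p_t(\Id)\le Ct^{-Q/2}$ for $t\le1$.
\end{corollary}

\begin{proof}
For almost every $\lam$ the operator $e^{\Delta^\lam}$ is positive, injective and
of trace class. Compute the trace in \eqref{e-main} in a basis of its
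eigenvectors, and use \eqref{e-trace}.
\end{proof}

We claim no novelty for these by-products: compare \cite[\S3.3]{thesis} for the
eigenvectors, \cite{VSC} for the bound on $p_t$, and \cite{RR} for the growth of
the trace of the spectral projections.

\begin{remark}
Theorem \ref{t-main} identifies the kernel, so the following is not needed for
it. Lemma \ref{l-max} also recovers the action of the semigroup on $L^1$ data,
which \cite{ABGR} quotes as background. The resolvent $T_s=(1-s\Dh)^{-1}$
commutes with complex conjugation and with left translations. Let $h\in L^2$ with
$0\le h\le1$, and let $\chi\in C_c^\infty$ be a probability density. Then
$u=\chi*T_sh$ is real, smooth and bounded, and $u-s\Dh u=\chi*h$ takes values in
$[0,1]$. Hence $0\le u\le1$, and letting $\chi$ concentrate at $\Id$ gives
$0\le T_sh\le1$. The same then holds for $e^{t\Dh}h=\lim_k(T_{t/k})^kh$. So
$p_t\ge0$ and $\int p_t\,d\mu\le1$, and $f\mapsto f*p_t$ is the contraction of
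$L^1(G)$ that extends $e^{t\Dh}$.

The smoothness of $p_t$ is a separate fact, which follows from \cite{hormander}.
It is not among the assertions of the theorem of \cite{ABGR}, and we neither use
it nor reprove it.
\end{remark}

\section{The bound on 3D unimodular Lie groups}\label{s-3d}

For the five groups treated in \cite{ABGR}, namely $H_2$, $SU(2)$, $SO(3)$,
$SL(2)$ and $SE(2)$, the frame has two elements, which together with their
bracket form a basis. Thus $Q=4$, and the expansion in Corollary \ref{c-eig}
converges absolutely and is $O(t^{-2})$ as $t\to0$. On $SE(2)$, where
$\Delta^\lam$ is a Mathieu operator, this requires no estimate of its
eigenvalues.

The Heisenberg group $H_2$ shows that the exponent cannot be improved. There
$\Delta^\lam=\frac{d^2}{d\theta^2}-\lam^2\theta^2$ has eigenvalues
$-(2j+1)|\lam|$, $j\ge0$, and $dP=|\lam|\,d\lam/(4\pi^2)$. Therefore
\[
p_t(\Id)=\int_\R\frac1{2\sinh(t|\lam|)}\,\frac{|\lam|\,d\lam}{4\pi^2}=\frac1{16t^2}.
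\]

\end{document}
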